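\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{Thm}{Theorem}
\newtheorem{Lem}{Lemma}
\newtheorem{Def}{Definition}
\newtheorem{Cor}{Corollary}
\newtheorem{Prop}{Proposition}
\newcommand{\qed}{\hfill $\Box$}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\one}{\mathbf 1}
\title{On the exceptional bases for the distribution of the order and index of $g({\rm mod~}p)$ over residue classes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
{\def\thefootnote{}
\footnote{{\it Mathematics Subject Classification}. 11N37, 11N69, 11R45}}

\begin{abstract}
\noindent Let $\delta_g(a,d)$ and $\rho_g(a,d)$ be the densities of the primes $p$ for which the order, respectively the index, of $g({\rm mod~}p)$ lies in the class $a({\rm mod~}d)$. Moree showed that almost every integer $g$ gives these densities their average values. We find an asymptotic formula for the number of exceptions $|g|\le x$, for all $a$ and $d$. Apart from degenerate cases it reads $Cx/\log^{1/\lambda}x$, with $\lambda$ a value of Carmichael's function. We also characterize the non-powers $g$ for which all densities modulo $d$ take their average values, and determine how fast $d$ may grow with $x$ before this ceases to be typical.
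\end{abstract}

\section{Introduction}
Throughout, $g$ is a rational number different from $-1,0,1$, the integers $a$ and $d$ are positive, and $p$ and $q$ denote primes. For $r|s$ put $K_{s,r}=\Q(\zeta_s,g^{1/r})$. Under the Generalized Riemann Hypothesis (GRH), the primes $p$ for which the index of $g({\rm mod~}p)$ is congruent to $a({\rm mod~}d)$ have natural density
\begin{equation}\label{rho}
\rho_g(a,d)=\sum_{t\equiv a({\rm mod~}d)}\sum_{n\ge1}\frac{\mu(n)}{[K_{nt,nt}:\Q]},
\end{equation}
see \cite{P,MI}. For the order the corresponding density is, by \cite{MII},
\begin{equation}\label{delta}
\delta_g(a,d)=\sum_{\substack{t\ge1\\(1+ta,d)=1}}\ \sum_{\substack{n\ge1\\(n,d)|a}}
\frac{\mu(n)c_g(1+ta,dt,nt)}{[K_{[d,n]t,nt}:\Q]}.
\end{equation}
Here $c_g(b,f,v)$ is $1$ if $\zeta_f\mapsto\zeta_f^b$ acts trivially on $\Q(\zeta_f)\cap K_{v,v}$, and $0$ otherwise. Replacing $c_g$ by $1$ and each degree $[K_{s,r}:\Q]$ by $r\varphi(s)$ gives numbers $\rho(a,d)$ and $\delta(a,d)$, which are the averages over $g$ of (\ref{rho}) and (\ref{delta}), see \cite{MAv,MIII}.

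We take the series as definitions, so that all our results are unconditional. GRH is needed only to interpret the series as densities. Proofs of GRH for all Dedekind zeta functions have very recently been released \cite{OA,Liu}. Granting them, the interpretation is unconditional too, but nothing below depends on them.

Let $*$ stand for $\delta$ or $\rho$. Call $g$ {\it $*$-generic modulo $d$} if $*_g(a,d)=*(a,d)$ for every $a$. Let $E_*(a,d)(x)$ count the integers $2\le|g|\le x$ with $*_g(a,d)\ne *(a,d)$, and let $E_*(d)(x)$ count those that are not $*$-generic modulo $d$. Put $k(d)=\prod_{p|d}p$, and let $k_1(d)$ be $k(d)$ for odd $d$ and $4k(d)$ for even $d$. Moree \cite[Theorem 3 and Proposition 5]{MIII} proved that
\begin{equation}\label{old}
E_\delta(d)(x)\ll_d \frac{x}{\log^{1/\varphi(k_1(d))}x},\qquad
E_\rho(d)(x)\ll_d \frac{x}{\log^{1/\varphi(d)}x}.
\end{equation}
Our first result gives the true size of all these counting functions. Define
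$$M_\rho(a,d)=\frac{d}{(a,d)},\qquad M_\delta(a,d)=\kappa\prod_{q|d,\ q\nmid 2a}q,$$
where $\kappa=4$ if $4$ divides $d/(a,d)$ but not $a$, and $\kappa=1$ otherwise. Carmichael's function $\lambda(n)$ is the exponent of $(\Z/n\Z)^*$.

\begin{Thm}\label{count}
Let $d\ge2$, $M=M_*(a,d)$ and $\lambda=\lambda(M)$. In each part $C$ is a positive constant depending at most on $*$, $a$ and $d$.\\
{\rm 1)} If $M\ge3$, then
$$E_*(a,d)(x)=\frac{Cx}{\log^{1/\lambda}x}+O_d\left(\frac{x\log\log x}{\log^{3/(2\lambda)}x}\right),$$
with $C$ given by {\rm (\ref{const})}.\\
{\rm 2)} If $M\le2$, then $E_*(a,d)(x)\sim Cx^{1/q}$, with $q$ the least prime factor of $d$.\\
{\rm 3)} If $d\ge3$, then $E_*(d)(x)$ satisfies a formula as in part {\rm 1}, with $\lambda=\lambda(M_*(1,d))$.
\end{Thm}

For $d\ge3$ the first exponent in (\ref{old}) is therefore optimal only if $d$ is a power of an odd prime. For $d=2730$ it is $1/2304$, whereas the true exponent is $1/12$. (The arXiv version of \cite{MIII} states the first bound in (\ref{old}) for $\rho$ as well. Its proof gives the second bound, and Theorem \ref{count} with $d=9$ shows that the first fails for $\rho$.)

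Moree's bounds rest on a sufficient condition for genericity: the discriminant $D(g)$ of $\Q(\sqrt g)$ should have a prime factor that is $1$ modulo $k_1(d)$, respectively $d$. We replace it by a necessary and sufficient one. Write $g=\pm g_0^h$ with $g_0>0$ rational and $h$ maximal, and let $G$ be the set of $g$ with $h=1$.

\begin{Thm}\label{crit}
Let $g\in G$, $D=D(g)$ and $c=\max(1,\nu_2(D))$. Put $N_\rho=d/(d,2^{c-1})$. Put $N_\delta=2k(d)$ if $4|d$ and $8|D$, and $N_\delta=k(d)$ otherwise. Then $g$ is $*$-generic modulo $d$ if and only if every Dirichlet character modulo $N_*$ takes the value $1$ at some prime factor of $2D$.
\end{Thm}

\noindent{\tt Example}. The number $11\cdot19\cdot29$ is generic modulo $15$, although it has no prime factor $1({\rm mod~}15)$. Indeed, its prime factors have order $2$ and product $1$ modulo $15$, so every character is $1$ at one of them.\\

Next we allow $d$ to grow with $x$.

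\begin{Thm}\label{unif}
Let $d\ge3$, $M=M_*(1,d)$, $\lambda=\lambda(M)$ and $R=\varphi(M)/\lambda$.\\
{\rm 1)} For $x\ge3$ we have, with an absolute implied constant,
$$E_*(d)(x)\ll\frac{R^2}{\varphi(R)}\cdot\frac{x}{\log^{1/\lambda}x}.$$
{\rm 2)} Fix $\epsilon>0$, let $d$ vary as $x\to\infty$, and put $s=(\log\log x)/\lambda(M/(M,4))$. Then $E_*(d)(x)\sim2x$ under each of the following conditions:

{\rm (a)} $s\to0$;

{\rm (b)} $R\to\infty$ and $s\le(\frac14-\epsilon)\log R$;

{\rm (c)} $\omega(d)=o(\log R)$ and $s\le(1-\epsilon)\log R$.
\end{Thm}

\begin{Cor}\label{thresh}
Let $d\ge3$ vary as $x\to\infty$, and put $\Theta=(\log\log x)/(\lambda\log 2R)$.\\
{\rm 1)} The proportion of integers $|g|\le x$ that are $*$-generic modulo $d$ tends to $1$ if $\Theta\to\infty$, and to $0$ if $\Theta\to0$.\\
{\rm 2)} If $d\to\infty$ within a certain set of density one, this proportion tends to $1$ if $\Theta\ge1+\epsilon$, and to $0$ if $\Theta\le1-\epsilon$.
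\end{Cor}

For prime $d$ the criterion of Theorem \ref{crit} reads $d|\varphi(|D|)$, and part 1 of the corollary is a familiar property of Euler's function, cf. \cite{E}.

The proofs start from a formula for $*_g(a,d)-*(a,d)$, Theorem \ref{expl}, in terms of Pappalardi's constants
$$A_\chi=\prod_{\chi(p)\ne0}\alpha_p(\chi(p)),\qquad
\alpha_p(z)=1+\frac{p(z-1)}{(p-1)(p^2-z)}=\frac{p^3-p^2-p+z}{(p-1)(p^2-z)}.$$
Such expansions are known for the index \cite{P,MI}, also over number fields \cite{MPS}. For the order they were worked out for $d=4$ in \cite{CM,MI} and for odd prime powers in \cite{MII}, and their existence for general $d$ is Theorem 4 of \cite{MIII}. For $\delta_g(\pm1,4)$ the criterion and the upper bound $x/\sqrt{\log x}$ appear in \cite{MS}. What we add is the exact determination of the non-zero coefficients for all $a$ and $d$. For this we use the character sum method of Lenstra, Moree and Stevenhagen \cite{LMS}.

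Two points remain open. For a single class $a$ we cannot exclude accidental cancellation between different $A_\chi$, but only prove that it is rare (Proposition \ref{accident}). Also, in Corollary \ref{thresh} the threshold is located exactly for almost all $d$, but only up to a constant factor for the others.

\section{Preliminaries}
\subsection{The densities as probabilities}
Let $(u,b)$ be a Haar-distributed point of $\widehat\Z^*\times\widehat\Z$. Its components in the sets $\Z_p^*\times\Z_p$ are independent. We write $\PP$, $\EE$ and $\one$ for probability, expectation and indicator. Let $\psi=\prod_p\psi_p$ be the character of $\widehat\Z^*$ belonging to $\Q(\sqrt{g_0})$. Put
$$W=(-1)^b\psi(u)=\prod_pW_p,$$
where $W_2=(-1)^b\psi_2(u)$ and $W_p=\psi_p(u)$ for odd $p$. Let $b_g=hb$ if $g>0$ and $b_g=hb+(u-1)/2$ if $g<0$. The supernatural numbers $T=(u-1,b)$ and $T_g=(u-1,b_g)$ satisfy
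\begin{equation}\label{tail}
\PP(v|T)=\frac1{v\varphi(v)},\qquad \PP(v|T_g)\le\frac{2h}{v\varphi(v)}.
\end{equation}
Hence they are almost surely natural numbers, and we can define $U=(u-1)/T$ and $U_g=(u-1)/T_g$ in $\widehat\Z$.

\begin{Lem}\label{model}
With congruences taken modulo $d$, we have
\begin{align*}
\rho_g(a,d)&=\EE[(1+W)\one(T_g\equiv a)],& \rho(a,d)&=\PP(T\equiv a),\\
\delta_g(a,d)&=\EE[(1+W)\one(U_g\equiv a)],& \delta(a,d)&=\PP(U\equiv a).
\end{align*}
If $g\in G$, this remains true with $T_g=T$, $U_g=U$ and $\psi$ the character of $\Q(\sqrt g)$.
\end{Lem}
{\it Proof}. An automorphism of $\Q(\zeta_n,g_0^{1/n}:n\ge1)$ determines a pair $(u,b)$ by $\zeta_n\mapsto\zeta_n^u$ and $g_0^{1/n}\mapsto\zeta_n^bg_0^{1/n}$. Its action on $\sqrt{g_0}$ shows that $W=1$. If $[2,D(g_0)]$ divides $n$, then $\Q(\zeta_n,g_0^{1/n})$ has degree $n\varphi(n)/2$, see \cite[Lemma 3]{MIII}. So every pair with $W=1$ occurs, and the Haar measure of the Galois group is $(1+W)\,d\PP$. For $g<0$ we may take $g^{1/v}=\zeta_{2v}g_0^{h/v}$. Thus, for either sign, $K_{v,v}$ is fixed pointwise precisely when $v|T_g$.

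Let $S_{t,n}$ be the event that $u\equiv1+ta({\rm mod~}dt)$ and $nt|T_g$. It is empty unless $(1+ta,d)=1$ and $(n,d)|a$. In that case its measure in the Galois group is $c_g(1+ta,dt,nt)/[K_{[d,n]t,nt}:\Q]$, while the same event with $T$ in place of $T_g$ has probability $1/(\varphi([d,n]t)nt)$. The four formulae now follow from $\sum_n\mu(n)\one(nt|T_g)=\one(T_g=t)$ and its analogue for $T$. All sums converge absolutely by (\ref{tail}).

If $g=-g_0$, the substitution $b\mapsto b+(u-1)/2$ preserves $\PP$ and multiplies $(-1)^b$ by $(\frac{-4}{u})$. This gives the last assertion. \qed\\

For $g\in G$ we always use the second form of the lemma.

\subsection{Finite abelian groups}
\begin{Lem}\label{maxorder}
Let $H$ be a finite abelian group of exponent $m$. Then ${\rm Aut}(H)$ is transitive on the elements of order $m$. A subgroup $H_0$ of index $k$ contains at most a proportion $1/k$ of these elements.
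\end{Lem}
{\it Proof}. An element of order $m$ generates a direct summand, whose complement is unique up to isomorphism. This proves transitivity. For the second claim we may assume that $H$ is a non-trivial $p$-group. The elements of order less than $m$ then form a subgroup $H_1$. Since $|H_0\cap H_1|\ge|H_1|/k$, we have $|H_0\setminus H_1|\le|H\setminus H_1|/k$. \qed\\

If $p^j\|N$, then $p-1|\lambda(N)$ and $p^j\le4\lambda(N)$. With $\tau$ the divisor function, it follows that
\begin{equation}\label{loglambda}
\log N\le\tau(\lambda(N))\log(4\lambda(N))=\lambda(N)^{o(1)}\qquad(N\to\infty).
\end{equation}

\subsection{Analytic preliminaries}
We use the Siegel--Walfisz theorem in the form
\begin{equation}\label{SW}
\pi(t;N,r)=\frac{{\rm Li}(t)}{\varphi(N)}+O\big(te^{-c_0\sqrt{\log t}}\big)\qquad(N\le\log t,\ (r,N)=1),
\end{equation}
and two standard mean value estimates. The first follows from \cite[Theorem 01]{HT} and Mertens' theorem. The second is a case of the Landau--Selberg--Delange theorem \cite[Theorem 1]{GK}.

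\begin{Lem}\label{sieve}
For any set $\mathcal P$ of primes, the number of $n\le x$ having no $p\in\mathcal P$ with $p\|n$ is $\ll x\exp(-\sum_{p\le x,\,p\in\mathcal P}1/p)$, with an absolute implied constant.
\end{Lem}

\begin{Lem}\label{LSD}
Let $f$ be multiplicative with $0\le f\le1$, and let $\alpha>0$. Suppose that $\sum_{p\le x}f(p)\log p=\alpha x+O_A(x/\log^Ax)$ for every $A$. Then
$$\sum_{n\le x}f(n)=\frac{x\log^{\alpha-1}x}{\Gamma(\alpha)}
\left(\prod_p\Big(1-\frac1p\Big)^{\alpha}\sum_{j\ge0}\frac{f(p^j)}{p^j}+O_f\Big(\frac1{\log x}\Big)\right).$$
\end{Lem}

\section{An explicit formula for $*_g(a,d)-*(a,d)$}
Put $w=(a,d)$, $d_1=d/w$ and $M=M_*(a,d)$, so that $M|d_1$. Let $G_M$ be the group of Dirichlet characters modulo $M$. Let $h_\chi$ be the Dirichlet convolution of $\chi$ and $\mu$. Thus $h_\chi(p^n)=\chi(p)^{n-1}(\chi(p)-1)$ for $n\ge1$, where $0^0=1$.

\begin{Def}\label{active}
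For $\nu\in\{0,2,3\}$ and $c=\max(1,\nu)$, let $Y_\nu$ be the set of $\chi\in G_M$ satisfying the following condition.\\
{\rm 1)} If $*=\rho$: $h_\chi(2^c/(2^c,w))\ne0$.\\
{\rm 2)} If $*=\delta$ and $d$ is odd: $\chi(2)\ne1$.\\
{\rm 3)} If $*=\delta$ and $d$ is even: $\nu=3$, or $\chi$ has odd conductor.\\
For $g\in G$ and $D=D(g)$, we call $\chi$ {\rm active} if $\chi\in Y_{\nu_2(D)}$ and $\chi(p)\ne1$ for all $p|D$ with $p\nmid2d$.
\end{Def}

\begin{Thm}\label{expl}
Let $g\in G$, $D=D(g)$ and $\nu=\nu_2(D)$. Then
\begin{equation}\label{formula}
*_g(a,d)-*(a,d)=\sum_{\chi\in Y_\nu}\chi(a/w)^{\pm1}c_\chi A_\chi
\prod_{p|D,\ p\nmid2d}\frac{p(\chi(p)-1)}{p^3-p^2-p+\chi(p)},
\end{equation}
with the upper sign for $\delta$ and the lower for $\rho$. Here $A_\chi\ne0$, and $c_\chi$ is a non-zero element of $\Q(\zeta_{\lambda(M)})$ depending only on $*,\chi,w,d$ and the $\psi_p$ with $p|2d$. In particular, the non-zero terms are exactly those of the active characters.
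\end{Thm}

In the proof, $\chi(n/w)$ means $0$ if $w\nmid n$. For a given prime $p$ we write $i=\nu_p(T)$, $j=\nu_p(w)$ and $c_p=\nu_p([2,D])$.\\

\noindent{\it Proof for $*=\rho$}. By Lemma \ref{model} and orthogonality,
$$\rho_g(a,d)-\rho(a,d)=\frac1{\varphi(d_1)}\sum_{\chi\in G_{d_1}}\overline\chi(a/w)\,\EE[W\chi(T/w)].$$
Now $\chi(T/w)$ is the product over $p$ of the independent variables
$$\one(i\ge j)\chi(p)^{i-j}=\sum_{n\ge0}h_\chi(p^n)\one(i\ge j+n).$$
Moreover, $\EE[W_p\one(i\ge n)]$ equals $1/(p^n\varphi(p^n))$ if $n\ge c_p$, and $0$ otherwise. By dominated convergence $\EE[W\chi(T/w)]=\prod_p\beta_p$, where, with $z=\chi(p)$,
\begin{equation}\label{beta}
\beta_p=\begin{cases}
\alpha_p(z)&\text{if }c_p=j=0,\\[2pt]
\dfrac{p^2-1}{p^j\varphi(p^j)(p^2-z)}&\text{if }c_p\le j\text{ and }j\ge1,\\[10pt]
\dfrac{p^2h_\chi(p^{c_p-j})}{p^{c_p}\varphi(p^{c_p})(p^2-z)}&\text{if }c_p>j.
\end{cases}
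\end{equation}
For $|z|\le1$ we have $\alpha_p(z)\ne0$ and $\alpha_p(z)=1+O(p^{-2})$, so $A_\chi\ne0$. If $p|D$ and $p\nmid2d$, then $\beta_p/\alpha_p(z)$ is the factor in (\ref{formula}). This gives (\ref{formula}), with the sum taken over all $\chi$ and with
\begin{equation}\label{cchi}
c_\chi=\frac1{\varphi(d_1)}\prod_{p|2d}\beta_p\prod_{p|2d,\ p\nmid M}\alpha_p(\chi(p))^{-1}.
\end{equation}
If $p|d$ is odd and $c_p>j$, then $j=0$, $p|d_1$ and $h_\chi(p)=-1$. So $\beta_p\ne0$ for all odd $p|d$. Finally, $\beta_2\ne0$ precisely when $\chi\in Y_\nu$. \qed\\

\noindent{\it Proof for $*=\delta$}. This time
$$\delta_g(a,d)-\delta(a,d)=\frac1{\varphi(d_1)}\sum_{\chi\in G_{d_1}}\chi(a/w)\,\EE[W\overline\chi(U/w)].$$
Let $\chi_p$ be the $p$-component of $\chi$, viewed as a character of $\Z_p^*$. Put $z=z_p=\prod_{q\ne p}\chi_q(p)$ and $y=z/p^2$. Thus $z$ is a root of unity, equal to $\chi(p)$ if $p\nmid d_1$. In $\Z_p$ write $u-1=p^es_p$ with $s_p\in\Z_p^*$. Let $\mathcal E_p$ be the event $\min(e-i,\nu_p(d))=j$.

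We have $(U,d)=w$ if and only if all $\mathcal E_p$ hold. In that case, for $q|d_1$, the $q$-component of $U/w$ is $s_q\prod_{p\ne q}p^{-\nu_p(Tw)}$. Hence
\begin{equation}\label{factor}
\overline\chi(U/w)=\xi\prod_pX_p,\qquad X_p=\one(\mathcal E_p)\overline\chi_p(s_p)z^i,\qquad \xi=\prod_{p|w}z_p^{\nu_p(w)}.
\end{equation}
So $\EE[W\overline\chi(U/w)]=\xi\prod_p\beta_p$ with $\beta_p=\EE[W_pX_p]$. For $p\nmid d$ this $\beta_p$ is given by (\ref{beta}) with $j=0$. In particular, for odd $d$ we have $\beta_2\ne0$ if and only if $\chi(2)\ne1$.

It remains to treat $p|d$. For $n\ge1$ we have $\PP(e=n)=p^{-n}$. Therefore
\begin{align*}
\PP(i=e=n)&=p^{-2n}&&(n\ge1),\\
\PP(i=n,\ e=n+l)&=(1-1/p)p^{-2n-l}&&(n\ge0,\ l\ge1).
\end{align*}
Given $b$ and a value $e\ge1$, the number $i$ is determined and $s_p$ is uniform on $\Z_p^*$.

{\it Case 1: $p$ is odd and $p|a$.} On $\mathcal E_p$ we have $e\ge1$ and so $W_p=1$. Thus $\beta_p=0$ if $\chi_p\ne1$. If $\chi_p=1$, then $\beta_p$ equals $p^{-j}(1-1/p)/(1-y)$ if $p|d_1$, and $p^{-j}/(1-y)$ otherwise. Both are non-zero.

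{\it Case 2: $p$ is odd and $p\nmid a$.} Now $\mathcal E_p$ is the event $i=e$. If the conductor of $\chi_p$ exceeds $p$, then averaging $s_p$ over the cosets of $1+p\Z_p$ gives $\beta_p=0$. Otherwise, separating $e=0$ from $e\ge1$,
$$\beta_p=\frac1{p-1}\sum_{r=2}^{p-1}\psi_p(r)\overline\chi_p(r-1)+\one(\chi_p=1)\frac y{1-y}.$$
The sum is a Jacobi sum up to sign, and has absolute value $p-2$, $1$ or $\sqrt p$. The last term has absolute value at most $1/(p^2-1)$. So $\beta_p\ne0$.

{\it Case 3: $p=2$.} Here $(-1)^b=\varepsilon_i$, where $\varepsilon_0=-1$ and $\varepsilon_n=1$ for $n\ge1$. Since $|y|=1/4$, a power series in $y$ with coefficients in $\{0,\pm1\}$ vanishes only if all its coefficients do.

If $d_1$ is odd, then $\chi_2=1$ and $j\ge1$, and $\mathcal E_2$ says that $e\ge\nu_2(b)+j$. Summing over $n=\nu_2(b)$ gives
\begin{equation}\label{two1}
\beta_2=2^{-j}\sum_{n\ge\max(0,c_2-j)}\varepsilon_ny^n\ne0.
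\end{equation}
If $d_1$ is even, then $\mathcal E_2$ says that $e=i+j$. Let $J_n$ be the mean of $\psi_2(1+2^ns)\overline\chi_2(s)$ over $s\in\Z_2^*$. Then
\begin{equation}\label{two2}
\beta_2=\sum_{n\ge1}J_ny^n\quad(j=0),\qquad
\beta_2=2^{-j-1}\sum_{n\ge0}\varepsilon_nJ_{n+j}y^n\quad(j\ge1).
\end{equation}
As a function of $s$, the value $\psi_2(1+2^ns)$ is constant, except when $n=1$ and $8|D$, when it is $\pm(\frac{-4}{s})$. So $J_n\in\{0,\pm1\}$. It follows that $\beta_2\ne0$ if and only if either $\chi_2=1$, or $\chi_2=(\frac{-4}{\cdot})$, $8|D$ and $j\le1$.

Altogether, $\prod_{p|2d}\beta_p\ne0$ precisely when $\chi$ is induced by a member of $Y_\nu$. This proves (\ref{formula}), with $c_\chi$ equal to $\xi$ times the expression (\ref{cchi}). \qed\\

\noindent{\tt Remark 1}. The vanishing statements in Cases 1--3 use only that $i$ is a function of $e$ and $b$ with $0\le i\le e$. This holds for $i=\nu_p(T_g)$ and every $g$, since $(u-1)/2\equiv2^{e-1}({\rm mod~}2^e)$ when $p=2$. They also hold with $W$ omitted. So for every $g$ we have $\EE[(1+W)\overline\chi(U_g/w)]=0$ unless the conductor of $\chi$ divides $M_\delta(a,d)$.\\

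\noindent{\tt Example}. For $g=2$, $a=1$ and $d=4$, formula (\ref{two2}) gives $\beta_2=-1/24$ for the principal character and $\beta_2=-1/4$ for $\chi=(\frac{-4}{\cdot})$. As $\delta(1,4)=1/6$, we recover the known value $\delta_2(1,4)=7/48-A_\chi/8$, see \cite[Theorem 3]{MS}.

\section{Proof of Theorem \ref{crit}}
Fix $w|d$. As $a$ runs over the classes with $(a,d)=w$, the modulus $M$ and the sets $Y_\nu$ do not change, and $a/w$ runs over $(\Z/d_1\Z)^*$. Distinct characters of this group are linearly independent. By Theorem \ref{expl}, therefore, $*_g(a,d)=*(a,d)$ for all these $a$ if and only if no character is active. So $g$ fails to be generic precisely when some character is active for some $w$.

Let $*=\delta$. A character active for $w$ induces one that is active for $w=1$. By Definition \ref{active}, the latter correspond to the characters modulo $N_\delta$ with $\chi(p)\ne1$ for all $p|2D$. (For $p|d$ this inequality is automatic, since then $p|N_\delta$.)

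Let $*=\rho$ and $f=\nu_2(d)$. A character active for $w$ induces one that is active for the $2$-part of $w$. So we may take $w=2^j$ with $0\le j\le f$. For $j<f$ the condition defining $Y_\nu$ is $j\ge c-1$. For $j=f$ it is that $c\le f$ or $\chi(2)\ne1$.

If $c\le f$, it therefore suffices to consider $j=c-1$, for which $\chi(2)=0$. If $c>f$, we must take $j=f$ and $\chi(2)\ne1$. In both cases we are left with the characters modulo $N_\rho$ satisfying $\chi(p)\ne1$ for all $p|2D$. \qed

\section{Proof of Theorem \ref{count}}
In this section implied constants may depend on $d$. We first show that the non-zero terms in (\ref{formula}) seldom cancel.

\begin{Prop}\label{accident}
Let $M\ge3$ and $\lambda=\lambda(M)$. The number of integers $g\in G$ with $|g|\le x$ that have an active character and yet satisfy $*_g(a,d)=*(a,d)$ is
$$O\big(x(\log\log x)(\log x)^{-1/2-1/(2\lambda)}\big).$$
\end{Prop}
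{\it Proof}. There are $O(1)$ possibilities for the $\psi_p$ with $p|2d$, so we may regard $Y_\nu$ and the $c_\chi$ as fixed. We also fix an active character $\chi$. Put $n=|g|$ and $y=(\log x)^{\varphi(M)+1}$, and assume that $y>2d$.

Suppose first that some $\chi'\ne\chi$ in $G_M$ agrees with $\chi$ at all $p>y$ with $p\|n$. These primes lie in $\ker(\chi'\overline\chi)\setminus\ker\chi$, which comprises at most a proportion $\frac12(1-1/\lambda)$ of the reduced classes modulo $M$. By Lemma \ref{sieve} there are $O(x(\log y/\log x)^{1/2+1/(2\lambda)})$ such $n$.

Otherwise there are distinct primes $p_1,\dots,p_k>y$, with $k<\varphi(M)$ and $p_l\|n$, such that $\chi$ is the only character taking the values $\chi(p_1),\dots,\chi(p_k)$ at them. Put $P_l=p_l^3-p_l^2-p_l$. The right side of (\ref{formula}) equals $p_1\cdots p_k\Phi(P_1,\dots,P_k)$, where
$$\Phi(Z_1,\dots,Z_k)=\sum_{\chi'\in Y_\nu}C_{\chi'}\prod_{l=1}^k\frac1{Z_l+\chi'(p_l)},\qquad C_\chi\ne0.$$
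The function $\Phi$ depends only on $n/(p_1\cdots p_k)$ and on the classes $p_l({\rm mod~}M)$. Products $\prod_l(Z_l+z_l)^{-1}$ with distinct vectors $(z_l)$ are linearly independent, so $\Phi\ne0$.

Substitute $Z_1=P_1$, $Z_2=P_2,\dots$ in turn, and let $Z_i=P_i$ be the first step after which the function vanishes identically. Just before this step, its numerator has degree less than $\lambda$ in $Z_i$. So, given $\Phi$ and $p_1,\dots,p_{i-1}$, there are fewer than $\lambda$ possibilities for $P_i$, and hence for $p_i$.

There are $O(1)$ choices for $k$, $i$ and the classes, and at most $x/y$ for $n/p_i$. There are $O(\log^{\varphi(M)}x)$ ways of selecting the other $p_l$ among the prime factors of $n/p_i$. Thus this case accounts for $O(x/\log x)$ integers. \qed\\

\noindent{\tt Remark 2}. If the $A_\chi$ with $\chi\in G_M$ are linearly independent over $\Q(\zeta_\lambda)$, then by Theorem \ref{expl} there are no such $g$ at all. We are unable to prove this independence.\\

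\noindent{\it Proof of parts {\rm 1} and {\rm 3} of Theorem} \ref{count}. Only $O(\sqrt x)$ integers $|g|\le x$ lie outside $G$, and $\lambda\ge2$. By Theorem \ref{expl} and Proposition \ref{accident}, it suffices for part 1 to count the $g$ having an active character.

For a subgroup $K$ of $(\Z/M\Z)^*$, let $\mathcal P_K$ be the set of primes $p\nmid2d$ whose class lies in $K$. Let $\mathcal N_K$ be the set of $n\ge1$ with $\nu_p(n)$ even for all $p\in\mathcal P_K$. A character with kernel $K$ is active if and only if it lies in $Y_{\nu_2(D)}$ and $|g|\in\mathcal N_K$.

If $K$ has index $\lambda$, Lemma \ref{LSD} shows that $\mathcal N_K$ has $(B_K+O(1/\log x))x\log^{-1/\lambda}x$ elements up to $x$, where
$$B_K=\frac1{\Gamma(1-1/\lambda)}\lim_{t\to\infty}\prod_{p\le t}\Big(1-\frac1p\Big)^{-1/\lambda}\prod_{p\le t,\ p\in\mathcal P_K}\Big(1+\frac1p\Big)^{-1}>0.$$
By the same lemma, requiring $\nu_2(n)$ to be even multiplies $B_K$ by $2/3$. If $\nu_2(n)$ is even, then $\nu_2(D(n))$ and $\nu_2(D(-n))$ are $0$ and $2$ in some order. If $\nu_2(n)$ is odd, both equal $3$. So for each $\nu\in\{0,2,3\}$ the integers $g$ with $|g|\in\mathcal N_K$ and $\nu_2(D)=\nu$ are counted with the constant $2B_K/3$.

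The kernel of a character of order less than $\lambda$ contains at least a proportion $2/\lambda$ of the reduced classes. The union of two distinct subgroups of index $\lambda$ contains at least a proportion $3/(2\lambda)$. By Lemma \ref{sieve}, the characters of smaller order and the overlaps between different $\mathcal N_K$ thus contribute $O(x\log^{-3/(2\lambda)}x)$. This proves the formula of part 1 with
\begin{equation}\label{const}
C=\frac23\sum_{\nu\in\{0,2,3\}}\sum_KB_K,
\end{equation}
where $K$ runs over the distinct kernels of the characters of order $\lambda$ in $Y_\nu$.

To see that $C>0$, note that some $\chi\in G_M$ of order $\lambda$ has $\chi(2)\ne1$. This is trivial for even $M$, and follows from Lemma \ref{maxorder} for odd $M$. Such a $\chi$ lies in $Y_3$ if $*=\delta$, and in $Y_0$ if $*=\rho$.

For part 3, observe that $M_*(a,d)|M_*(1,d)$ and $M_*(1,d)\ge3$. Replace $Y_\nu$ by the set of characters modulo $M_*(1,d)$ induced by a member of $Y_\nu$ for some $a$. By the first paragraph of Section 4, the same count applies. \qed\\

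\noindent{\it Proof of part {\rm 2} of Theorem} \ref{count}. Put $V_g=T_g$ if $*=\rho$ and $V_g=U_g$ if $*=\delta$. As $M\le2$, only the principal character contributes (for $\delta$, see Remark 1). So for every $g$
$$*_g(a,d)=\EE[(1+W)\one((V_g,d)=w)]/\varphi(d_1).$$
The event $(V_g,d)=w$ involves only the components at $p|d$, and $\EE W_p=0$ for $p|2D(g_0)$. Hence, if $2D(g_0)$ has a prime factor not dividing $d$,
\begin{equation}\label{ratio}
\frac{*_g(a,d)}{*(a,d)}=\frac{\PP((V_g,d)=w)}{\PP((V,d)=w)},
\end{equation}
with $V=T$ or $U$. The denominators are positive, and the right side depends only on $h$ and the sign of $g$.

Let $d$ be odd, so that (\ref{ratio}) always applies. If $*=\rho$, then $w=d$ and the ratio is $(h,d)$. If $*=\delta$, then every $p|d$ divides $a$. The condition at $p$ is then a union of events $\nu_p(u-1)=\nu_p(hb)+l$ with $l\ge1$, so the ratio is $\prod_{p|d}p^{-\nu_p(h)}$. In both cases $g$ is exceptional if and only if it is a $p$-th power for some $p|d$. There are $(2+o(1))x^{1/q}$ such integers.

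Let $d$ be even. The integers with $h\ge3$ number $O(x^{1/3})$. Formula (\ref{ratio}) applies to all but $O(x^{1/4})$ of those with $h=2$. So for each sign these contribute either $(1+o(1))\sqrt x$ or $o(\sqrt x)$ exceptions. If $h=1$, write $g=mn^2$ with $m$ squarefree and $|m|>1$. Then $*_g(a,d)$ depends only on $m$, and equals $*(a,d)$ unless $m|d$. Each exceptional $m$ contributes $(1+o(1))\sqrt{x/|m|}$. Thus $E_*(a,d)(x)=(C+o(1))\sqrt x$ for some $C\ge0$.

If $*=\delta$, then $m=2$ is exceptional, because (\ref{formula}) consists of one non-zero term. If $*=\rho$ and $g=g_0^2$, then $\PP(v|T_g)=(2,v)/(v\varphi(v))$. The ratio (\ref{ratio}) is then $2$ for even $w$ and $0$ for odd $w$. So $C>0$ in both cases. \qed

\section{Proof of Theorem \ref{unif}}
Put $L=\log\log x$. No implied constant in this section depends on $d$.

\subsection{The upper bound}
By (\ref{loglambda}) we have $\log M\ll\lambda$. So part 1 is trivial unless $L\ge\log M+\lambda$, which we assume. If the integer $g\in G$ is not generic, then by Section 4 some $\chi\in G_M$ has $\chi(p)\ne1$ for all odd $p\|g$. This condition depends only on the group generated by $\chi$. If $\chi$ has order $k$, then (\ref{SW}) and partial summation give
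$$\sum_{e^M<p\le x,\ \chi(p)=1}\frac1p=\frac{L-\log M}{k}+O(1).$$

We count the cyclic subgroups of $G_M$ of order $k$ one Sylow subgroup at a time. For $p\nmid R$ the Sylow $p$-subgroup is cyclic. For $p|R$ it has at most $p^{j+\nu_p(R)}$ elements of order $p^j$, and so at most $p^{\nu_p(R)}p/(p-1)$ cyclic subgroups of that order. Hence there are at most $R^2/\varphi(R)$ cyclic subgroups of order $k$. Writing $k=\lambda/i$ and applying Lemma \ref{sieve}, we obtain
$$E_*(d)(x)\ll\sqrt x+\frac{R^2}{\varphi(R)}\,x\sum_{i\ge1}e^{-i(L-\log M)/\lambda}\ll\frac{R^2}{\varphi(R)}\,xe^{-L/\lambda}.$$
This proves part 1. \qed

\subsection{Characters avoiding random elements}
The following lemma is proved by a weighted second moment argument. Characters whose quotient has small order are strongly correlated, so we first pass to a subgroup in which such quotients are rare.

\begin{Lem}\label{random}
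Let $A$ run through a sequence of finite abelian groups, of exponent $\lambda$ and order $\lambda R$, generated by $r\ge1$ elements. Suppose that $s$ satisfies {\rm (a)}, {\rm (b)} or {\rm (c)} of Theorem {\rm \ref{unif}}, with $r$ in place of $\omega(d)$. Let $n\le\lambda s$, and let $x_1,\dots,x_n$ be independent and uniform in $A$. Then, with probability $1-o(1)$, some character $\chi$ of order $\lambda$ has $\chi(x_i)\ne1$ for all $i$.
\end{Lem}
{\it Proof}. A fixed character of order $\lambda$ fails with probability at most $s$, which settles case (a). In the other cases $\ell=\log R\to\infty$. Put $K=1$ in case (b) and $K=\lceil12/\epsilon\rceil$ in case (c).

Write $A=\Z/\lambda\Z\times B$ and $V={\rm Hom}(B,\Z/\lambda\Z)$, so that $|V|=R$. Let $V[m]$ be the subgroup killed by $m$. Choose a divisor $m$ of the exponent of $V$ that maximizes
$$\log|V[m]|+\frac{4s}{\max(m,K)}-\sqrt\ell\,\log\min(m,2\ell^2),$$
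and put $H=V[m]$. This group has exponent $m$. Comparing $m$ with the exponent of $V$ gives
\begin{equation}\label{Hlarge}
\log|H|\ge\ell-4s/K-o(\ell)\gg_\epsilon\ell.
\end{equation}
Comparing $m$ with a proper divisor $j$ satisfying $K\le j\le\ell^2$ gives
\begin{equation}\label{few}
|V[j]|/|H|\le2^{-\sqrt\ell}e^{-2s/j}.
\end{equation}

Write $x_i=(z_i,y_i)$. It suffices to find $\eta\in H$ with $\eta(y_i)\ne z_i$ for all $i$, since $(z,y)\mapsto z-\eta(y)$ maps $A$ onto $\Z/\lambda\Z$. A uniform $y\in B$ defines a uniform homomorphism $\eta\mapsto\eta(y)$ from $H$ to $\Z/\lambda\Z$. Let $H(y)$ be its image and $k=|H(y)|$ its order. Define
$$f_{z,y}(\eta)=\begin{cases}\frac k{k-1}\one(\eta(y)\ne z)&\text{if }k\ge2\text{ and }z\in H(y),\\1&\text{otherwise,}\end{cases}$$
and $Z=|H|^{-1}\sum_{\eta\in H}\prod_if_{z_i,y_i}(\eta)$. The probability that some $x_i$ has $k=1$ and $z_i=0$ is at most $s/|H|=o(1)$. Outside this event, $Z>0$ yields a suitable $\eta$.

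Averaging first over $z$, we find that $\EE f_{z,y}(\eta)=1$ and $\EE[f_{z,y}(\eta)f_{z,y}(\eta')]=1+\gamma(\eta-\eta')/\lambda$, where
$$\gamma(\theta)=\EE\left[\one(k\ge2)\frac{k\,(k\one(\theta(y)=0)-1)}{(k-1)^2}\right].$$
Thus $\EE Z=1$ and
\begin{equation}\label{second}
\EE Z^2\le\frac1{|H|}\sum_{\theta\in H}\exp\big(s\max(\gamma(\theta),0)\big).
\end{equation}
If $\theta$ has order $j$, then $\gamma(\theta)\le2\PP(\theta(y)=0)=2/j$. If $\theta$ has order $m$, then even $\gamma(\theta)\le0$. Indeed, by Lemma \ref{maxorder} the function $\gamma$ is constant on these $\theta$, and for each $y$ the mean of $\one(\theta(y)=0)$ over them is at most $1/k$.

Hence the $\theta$ of order $m$ or of order greater than $\ell^2$ contribute at most $e^{2s/\ell^2}=1+o(1)$ to (\ref{second}). By (\ref{few}), the other $\theta$ of order at least $K$ contribute at most $\ell^22^{-\sqrt\ell}=o(1)$.

In case (c) there remain the $\theta$ of order less than $K$. They number at most $K^{r+1}=e^{o(\ell)}$. The same bound in the dual of $H$ shows that $\PP(k<K)=o(1)$, so that $\gamma(\theta)\le K/(K-1)+o(1)$. By (\ref{Hlarge}) these $\theta$ contribute at most
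$$\exp\big(s(1+6/K)-\ell+o(\ell)\big)=o(1).$$
So $\EE Z^2\le1+o(1)$, and Chebyshev's inequality gives $\PP(Z=0)=o(1)$. \qed

\subsection{The lower bound}
Small prime factors cannot be treated as random classes. The next lemma shows that they do no harm. Let $o_N(p)$ be the order of $p$ modulo $N$.

\begin{Lem}\label{small}
Put $\lambda=\lambda(N)$ and $y=\exp\exp\sqrt\lambda$. As $N\to\infty$,
$$\sum_{p\le y,\ p\nmid N}\frac1{p\,o_N(p)}\to0.$$
\end{Lem}
{\it Proof}. Fix an integer $K\ge2$. Since $o_N(p)\ge\log N/\log p$, the primes $p\le N^{1/K}$ contribute at most $1/K+o(1)$.

In the range $N^{1/K}<p\le N^2$, the primes of order greater than $K$ contribute at most $(\log2K)/K+o(1)$. There are at most $K^{\omega(N)+2}=N^{o(1)}$ classes of order at most $K$, and each contributes $O(N^{-1/K}+N^{-1}\log N)$.

By the Brun--Titchmarsh inequality, the sum of $1/p$ over $N^2<p\le y$ in one class is $O(\sqrt\lambda/\varphi(N))$. For $j|\lambda$ at most $j\varphi(N)/\lambda$ classes have order $j$. So this range contributes $O(\tau(\lambda)/\sqrt\lambda)=o(1)$. Now let $K\to\infty$. \qed\\

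\noindent{\it Proof of part {\rm 2} of Theorem} \ref{unif}. Put $N=M/(M,4)$. This divides the modulus $N_*$ of Theorem \ref{crit} for every $g\in G$. So it suffices to show that for all but $o(x)$ positive integers $g\le x$ some $\chi\in G_N$ has $\chi(p)\ne1$ for all $p|2g$.

Passing from $M$ to $N$ changes $\lambda$ and $R$ by factors of at most $4$. In this proof we let $\lambda$ and $R$ refer to $N$. Put $n_0=L+L^{2/3}$. Then $A=(\Z/N\Z)^*$, which has $\omega(d)+1$ generators, satisfies the hypothesis of Lemma \ref{random} with $s=n_0/\lambda$ and $\epsilon/2$ in place of $\epsilon$. In all three cases $L\le\lambda\log4N$ for large $x$. Hence $N\to\infty$, and $L\le\lambda^{1+o(1)}$ by (\ref{loglambda}). Let $y$ be as in Lemma \ref{small} and $\eta=\lambda^{-2}$. Then $\eta L\to0$ and, eventually, $\log y\ge\max(N,1/\eta)$.

Let $I_j=(y(1+\eta)^j,y(1+\eta)^{j+1}]$ for $j\ge0$. Given an integer $m$ with no prime factor above $y$, and indices $j_1<\dots<j_n$ with $0\le n\le n_0$, we call
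$$\{mp_1\cdots p_n:\ p_i\in I_{j_i}\}$$
a {\it box}. Distinct boxes are disjoint. An integer $g\le x$ lies in a box contained in $[1,x]$ unless one of the following holds:

(i) $\omega(g)>n_0$;

(ii) $g>x(1+\eta)^{-n_0}$;

(iii) $pp'|g$ for some primes with $y<p\le p'\le(1+\eta)p$.

\noindent There are $o(x)$ integers of the first kind by the Hardy--Ramanujan theorem, and $O((\eta+1/y)Lx)=o(x)$ of the other two kinds.

Choose $g$ uniformly in a fixed box. The classes $p_i({\rm mod~}N)$ are independent. By (\ref{SW}), each takes any given value in $A$ with probability $(1+O(1/\log y))/\varphi(N)$. Since $n_0=o(\log y)$, we may treat these classes as exactly uniform, at the cost of $o(1)$ in any probability.

By Lemma \ref{random}, the set $\mathcal S$ of characters of order $\lambda$ with $\chi(p_i)\ne1$ for all $i$ is non-empty with probability $1-o(1)$. The distribution of $\mathcal S$ is invariant under ${\rm Aut}(A)$. Given that $\mathcal S\ne\emptyset$, choose $\chi$ uniformly from $\mathcal S$. By Lemma \ref{maxorder} it is uniform among all characters of order $\lambda$, and for a fixed $p\nmid N$ it satisfies $\chi(p)=1$ with probability at most $1/o_N(p)$. So the proportion of $g$ in the box having no suitable character is at most
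$$o(1)+\sum_{p|2m,\ p\nmid N}\frac1{o_N(p)},$$
uniformly over the boxes. Summing over the boxes in $[1,x]$, we find that the number of such $g\le x$ is at most
$$o(x)+2x\sum_{p\le y,\ p\nmid N}\frac1{p\,o_N(p)},$$
which is $o(x)$ by Lemma \ref{small}. \qed\\

\noindent{\it Proof of Corollary} \ref{thresh}. If $\Theta\to\infty$, apply part 1 of Theorem \ref{unif}. If $\Theta\to0$, pass to a subsequence on which $R$ is bounded or tends to infinity, and apply (a) or (b).

For part 2 we use that $\lambda(d)=d\exp(-(1+o(1))\log\log d\,\log\log\log d)$ on a set of density one \cite{EPS}. Almost all $d$ also satisfy $\omega(d)\le2\log\log d$ and $d/M\le2d/k(d)\le\log d$. Since $R\ge(M/d)\varphi(d)/\lambda(d)$, it follows that $\omega(d)=o(\log R)$ on a set of density one.

Furthermore, for each fixed $j$ almost all $d$ have an odd prime factor $1({\rm mod~}2^j)$. So almost all $d$ have one that is $1({\rm mod~}2^{\nu_2(d)})$, and then $\lambda(M/(M,4))=\lambda$. Now apply part 1 of Theorem \ref{unif} and condition (c). \qed

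\section{The auxiliary quantity $\delta_g^{(0)}(a,d)$}
Moree's theorem also covers the number $\delta_g^{(0)}(a,d)$ obtained by deleting the factor $c_g$ from (\ref{delta}). Its average is again $\delta(a,d)$.

\begin{Prop}
Let $M=\prod_{q|d,\ q\nmid2a}q$. Let $Y_\nu$ be $G_M$ if $d$ is even, and the set of $\chi\in G_M$ with $\chi(2)\ne1$ if $d$ is odd. Then Theorem {\rm \ref{expl}} and part {\rm 1} of Theorem {\rm \ref{count}} hold for $\delta^{(0)}$, as does Theorem {\rm \ref{crit}} with the modulus $k(d)$.
\end{Prop}
{\it Proof}. Let $g\in G$ and let $n$ be squarefree. The description of the Galois group in Lemma \ref{model} gives
$$\frac1{[K_{[d,n]t,nt}:\Q]}=\frac{1+\one(2|nt\text{ and }D|[d,n]t)}{\varphi([d,n]t)nt}.$$
The indicator here is the mean, over the event $S_{t,n}$, of
$$W^{(t)}=(-1)^b\,\one\big(2\nmid d\text{ or }\nu_2(D)\le\nu_2(dt)\big)\prod_{p\nmid d}\psi_p(u).$$
As in Lemma \ref{model}, it follows that $\delta_g^{(0)}(a,d)-\delta(a,d)=\EE[W^{(T)}\one(U\equiv a)]$.

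The proof of Theorem \ref{expl} now applies with two changes. For $p|d$ the character $\psi_p$ is replaced by $1$. In (\ref{two1}) and (\ref{two2}) the terms with $n<\nu_2(D)-\nu_2(d)$ are then deleted. Thus for even $d$ we have $\beta_2\ne0$ if and only if $\chi_2=1$, which gives the stated sets $Y_\nu$. The other two assertions follow as in Sections 4 and 5. \qed

\end{document}
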